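\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nolistsep}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\newtheorem*{PHJ}{PHJ}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\FS}{\mathcal{P}_f(\N)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
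\newcommand{\GG}{\mathcal{G}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The polynomial Hales-Jewett theorem beyond\\ nilpotent groups and finite degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the nilpotent polynomial Hales-Jewett theorem of Johnson and Richter to arbitrary groups and to mappings of arbitrary ordinal degree, and we turn it into an equivalence. As an application we determine the hereditary families of finite sets that can serve as coordinates in a polynomial Hales-Jewett theorem: they are exactly the compact ones, and for them the coordinates outside the wildcard set may be twisted by arbitrary local rules. Counterexamples show that neither nilpotency nor either of the two technical conditions in the theorem of Johnson and Richter can simply be deleted. For each fixed degree and nilpotency class we also obtain primitive recursive bounds.
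\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The Hales-Jewett theorem \cite{HJ63} isolates the combinatorial content of van der Waerden's theorem on arithmetic progressions. Its polynomial extension is due to Bergelson and Leibman. With $[N]=\{1,\ldots,N\}$, it can be stated as follows.

\begin{PHJ}[\cite{BL99}, see also \cite{Sh02,Wal00}]
Let $d,k,r\in\N$, let $N$ be sufficiently large, and color the maps $\{\gamma\subset[N]:1\leq|\gamma|\leq d\}\to[k]$ with $r$ colors. Then there are a non-empty $\alpha\subset[N]$ and maps $y_1,\ldots,y_k$ of one color such that $y_i(\gamma)=i$ for $\gamma\subset\alpha$ and $y_1(\gamma)=\ldots=y_k(\gamma)$ for all other $\gamma$.
\end{PHJ}

In \cite{BL03} Bergelson and Leibman proved a polynomial van der Waerden theorem for nilpotent groups and asked for a common generalization of the two results. Zorin-Kranich \cite{ZK14} gave a multiparameter refinement of the nilpotent theorem, and Johnson and Richter \cite{JR17} answered the question. Their theorem needs some terminology.

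Let $\FS$ be the set of non-empty finite subsets of $\N$. We write $\alpha<\beta$ if $\max\alpha<\min\beta$. A statement holds \textbf{for all large $\alpha$}, or \textbf{a.e.}, if for some $\beta$ it holds for all $\alpha>\beta$. A \textbf{mapping} is a function from $\FS$ to a group $\G$. Mappings are multiplied pointwise, $1$ also denotes the constant mapping, and we put $P(\emptyset)=1$. We write $u^c=c^{-1}uc$ and $[u,c]=u^{-1}c^{-1}uc$, and
\[
\Delta_\beta P(\alpha)=P(\beta)^{-1}P(\beta\cup\alpha),\qquad
D_\beta P(\alpha)=P(\alpha)^{-1}P(\beta\cup\alpha)P(\beta)^{-1}.
\]

\begin{Definition}[cf. \cite{JR17,SZZ09}]\label{def:JR}\
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item A mapping $x$ is an \textbf{IP mapping} if $x(\alpha\cup\beta)=x(\alpha)x(\beta)$ whenever $\alpha<\beta$. A mapping $P$ is \textbf{polynomial of degree $1$} if it agrees a.e.\ with an IP mapping, and \textbf{polynomial of degree $d>1$} if $D_\beta P$ is polynomial of degree $d-1$ for all large $\beta$.
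\item For a filter $\F$ on $\G$ and $V\subset\G$ put $V/\F=\{x:x^{-1}V\in\F\}$. The filter is \textbf{idempotent} if $V/\F\in\F$ for all $V\in\F$. A set $A$ is \textbf{$\F$-syndetic} if every member of $\F$ has a finite subset $E$ with $E^{-1}A\in\F$.
\item A collection $\PP$ of mappings is \textbf{good} if
\begin{enumerate}[label=(\Roman*)]
\item $1\in\PP$;
\item for $P\in\PP$ and $V\in\F$ we have $P(\alpha)\in V\cup\{1\}$ for all large $\alpha$;
\item for $R,P\in\PP$ we have $\{c:R^c[c,P]\in\PP\}\in\F$;
\item for $R,P\in\PP$ there are $C\in\F$ and $\beta_0$ with $(RD_\beta P)^c\in\PP$ for all $c\in C$, $\beta>\beta_0$.
\end{enumerate}
\end{enumerate}
\end{Definition}

\begin{Theorem}[{\cite[Theorem A]{JR17}}]\label{thm:JR}
Suppose that $\G$ is nilpotent, $\F$ is an idempotent filter on $\G$, and $\PP$ is a good collection of polynomial mappings. If $P_1,\ldots,P_k\in\PP$, then every $\F$-syndetic set contains $\{P_1(\alpha)a,\ldots,P_k(\alpha)a\}$ for some $\alpha\in\FS$ and $a\in\G$.
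\end{Theorem}

One would like to dispense with nilpotency and with conditions (III) and (IV). (The question of which groups admit theorems of this kind is raised in \cite[Section 6]{BR26}.) We show in Proposition~\ref{prop:examples} that Theorem~\ref{thm:JR} becomes false if any one of the three is deleted. It fails already in a locally nilpotent metabelian group.

Nevertheless, the group need not be nilpotent and the degrees need not be finite. It is enough that shifting a mapping, and conjugating it by an $\F$-typical element, changes it by something smaller, with size measured by ordinals.

\begin{Definition}\label{def:degree}
Let $\GG$ be a group of mappings. An ordinal-valued function $\deg$ on $\GG$ is a \textbf{degree function} (for $\F$) if
\begin{enumerate}[label=(D\arabic*),leftmargin=*]
\item $\deg R=0$ if and only if $R=1$ a.e.;
\item $\deg(RS^{-1})\leq\max\{\deg R,\deg S\}$;
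\item for every $R\in\GG$ there are $C\in\F$ and $\beta_0$ with the following property. If $c\in C$ and either $\beta=\emptyset$ or $\beta>\beta_0$, then $R'=(\Delta_\beta R)^c$ lies in $\GG$, and $\deg(R'R^{-1})<\deg R$ unless $\deg R=0$.
\end{enumerate}
A finite set of mappings is \textbf{$\F$-polynomial} if it lies in a group that has a degree function.
\end{Definition}

\begin{Definition}\label{def:closed}
A \textbf{system} is a finite set $\B$ of mappings with $1\in\B$. Operations on $\B$ are applied to each member. A family $\CC$ of systems is \textbf{closed} if for each $\B\in\CC$ there are $C\in\F$ and $\beta_0$ such that
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item $\B P^{-1}\in\CC$ for all $P\in\B$;
\item $\bigcup_{c\in E}\B^c\in\CC$ for all finite non-empty $E\subset C$;
\item $(\B\cup\Delta_\beta\B)^u\in\CC$ whenever $\beta>\beta_0$ and $\B(\beta)u\subset C$.
\end{enumerate}
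An \textbf{IP-ring} $\RR$ is the set of all non-empty finite unions of terms of a sequence $\alpha_1<\alpha_2<\ldots$ in $\FS$. A system $\B$ \textbf{occurs in $A$ along $\RR$} if for every $\beta$ there are $\alpha\in\RR$ and $a\in\G$ with $\alpha>\beta$ and $\B(\alpha)a\subset A$.
\end{Definition}

Piecewise $\F$-syndetic sets are defined in Section~\ref{sec:algebra}. Our main result is the following.

\begin{Maintheorem}\label{thm:A}
Let $\F$ be an idempotent filter on an arbitrary group $\G$, let $\RR$ be an IP-ring, and let $\CC$ be a closed family of $\F$-polynomial systems. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Every system in $\CC$ occurs along $\RR$ in every member of $\F$.
\item Every system in $\CC$ occurs along $\RR$ in every $\F$-syndetic set.
\item Every system in $\CC$ occurs along $\RR$ in every piecewise $\F$-syndetic set.
\end{enumerate}
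\end{Maintheorem}

Thus the measurability condition (II) gives way to condition (i), which is necessary. Theorem~\ref{thm:JR} is contained in the following special case.

\begin{Corollary}\label{cor:good}
Let $\F$ be an idempotent filter on an arbitrary group $\G$ and let $\PP$ be a good collection whose finite subsets are $\F$-polynomial. For all $P_1,\ldots,P_k\in\PP$, every piecewise $\F$-syndetic set $A$ and every IP-ring $\RR$ there are $\alpha\in\RR$ and $a\in\G$ with $\{P_1(\alpha)a,\ldots,P_k(\alpha)a\}\subset A$. The hypothesis on finite subsets holds whenever $\G$ is nilpotent and $\PP$ consists of polynomial mappings.
\end{Corollary}

The added generality has a purely combinatorial consequence. A family $\Sf\subset\FS$ is \textbf{hereditary} if it is closed under non-empty subsets. A hereditary family is \textbf{compact} if no infinite set has all its non-empty finite subsets in $\Sf$.

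\begin{Definition}
A \textbf{$k$-rule} on a hereditary family $\Sf$ consists of non-empty sets $Q_\gamma$ for $\gamma\in\Sf$ and non-empty relations $R_{\gamma,\sigma}\subset Q_\gamma^k$ for $\sigma\subset\gamma$. We require that $R_{\gamma,\emptyset}$ is the diagonal and that, for $\sigma\neq\gamma$, each of the $k$ projections maps $R_{\gamma,\sigma}$ onto $Q_\gamma$. Points $y_1,\ldots,y_k\in\prod_{\gamma\in\Sf}Q_\gamma$ form a \textbf{line} with \textbf{wildcard set} $\alpha\in\FS$ if
\[
(y_1(\gamma),\ldots,y_k(\gamma))\in R_{\gamma,\alpha\cap\gamma}\qquad\text{for all }\gamma\in\Sf.
\]
In the \textbf{classical rule}, $Q_\gamma=[k]$, $R_{\gamma,\gamma}=\{(1,\ldots,k)\}$ and all other relations are diagonal.
\end{Definition}

\begin{Maintheorem}\label{thm:B}
For a hereditary family $\Sf\subset\FS$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Sf$ is compact.
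\item For every $k$, every $k$-rule on $\Sf$, every finite coloring of $\prod_{\gamma\in\Sf}Q_\gamma$ and every infinite $X\subset\N$, there is a monochromatic line with wildcard set contained in $X$.
\item Statement (ii) holds for the classical rule with $k=2$ and two colors.
\end{enumerate}
\end{Maintheorem}

\begin{Example}
PHJ is the case of the classical rule on $\{\gamma:|\gamma|\leq d\}$. The Schreier family $\Sf=\{\gamma:|\gamma|\leq\min\gamma\}$ is also compact. For it, the mapping $\alpha\mapsto\sum_{\gamma\in\Sf,\gamma\subset\alpha}e_\gamma$ into the free abelian group on $\Sf$ has no finite degree, so Theorem~\ref{thm:JR} does not apply to it.

For a non-classical rule, label the edges of the complete graph on $\N$ by elements of any group, and fix elements $h_i,h_i',h_i''$ for $i\in[k]$. Obtain $y_i$ from a common labelling as follows. An edge inside $\alpha$ receives the label $h_i''$. An edge with exactly one end in $\alpha$ has its label multiplied by $h_i$ or $h_i'$, according to whether that end is the smaller or the larger one.
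\end{Example}

Our last result is quantitative. We know of no earlier primitive recursive bound in the non-commutative setting.

\begin{Maintheorem}\label{thm:C}
For each $d\in\N$ there is a primitive recursive function $f_d(k,r)$ with the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $N\geq f_d(k,r)$, then for every $k$-rule on $\{\gamma\subset[N]:1\leq|\gamma|\leq d\}$ and every $r$-coloring of $\prod_\gamma Q_\gamma$ there is a monochromatic line with wildcard set contained in $[N]$.
\item Let $\G$ be nilpotent of class at most $\kappa$, let $N\geq f_{\kappa d}(k,r)$, and let $g_{i,t}\in\G$ for $i\in[k]$ and $t\in[N]^d$. Put $P_i(\alpha)=\prod_{t\in\alpha^d}g_{i,t}$, with the factors arranged by a fixed linear order on $[N]^d$. For every $r$-coloring of $\G$ there are a non-empty $\alpha\subset[N]$ and $a\in\G$ such that $\{P_1(\alpha)a,\ldots,P_k(\alpha)a\}$ is monochromatic. Moreover, $a$ is a product of at most $f_{\kappa d}(k,r)$ elements $P_i(\sigma)^{\pm1}$, and it lies in the normal closure of $\{g_{i,t}:t\notin\alpha^d\}$.
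\end{enumerate}
\end{Maintheorem}

The proof of Theorem~\ref{thm:A} combines PET-induction and color focusing, as in \cite{BL96,BL03,Wal00,ZK14}. The device of keeping a larger system inside a member of $\F$ comes from \cite[Theorem C]{JR17}. The proof of Theorem~\ref{thm:C} adapts Shelah's method from \cite{Sh88} and \cite[Section 2]{Sh02} to words in a free group. Farmaki and Negrepontis \cite{FN08} have extended the Hales-Jewett theorem to Schreier families in a different direction: there the families describe the sequences of words being colored, and not the coordinates.

We note three limitations. For the classical rule, Shelah \cite{Sh02} gives a bound that is primitive recursive in $d$ as well, and we do not obtain this uniformity for general rules. Theorem~\ref{thm:B} gives the exact range for coordinate families, but we do not claim that every individual system that occurs in all $\F$-syndetic sets is $\F$-polynomial. Finally, we prove nothing about the density polynomial Hales-Jewett conjecture (see \cite[Section 6]{BR26}).

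\section{Topological algebra of idempotent filters}\label{sec:algebra}

The set $\beta\G$ of ultrafilters on $\G$ is a compact right topological semigroup under the product given by $A\in pq\Leftrightarrow A/q\in p$. Let $\F$ be an idempotent filter. The set $T$ of ultrafilters containing $\F$ is a closed subsemigroup. It therefore has a smallest two-sided ideal $K(T)$, and $K(T)$ is a union of groups \cite[Chapters 1, 2 and 4]{HS12}. In particular, for each $p\in K(T)$ there is $e\in K(T)$ with $ep=p$. A set is \textbf{piecewise $\F$-syndetic} if it belongs to some $p\in K(T)$.

\begin{Theorem}[{\cite[Theorem 2.2]{SZZ09}}]\label{thm:SZZ}
If $A\in p\in K(T)$, then $A/p$ is $\F$-syndetic.
\end{Theorem}

\begin{Lemma}\label{lem:basic}\
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Members of $\F$ are $\F$-syndetic, and $\F$-syndetic sets are piecewise $\F$-syndetic.
\item For $U\in\F$ put $U^\star=U\cap(U/\F)$. Then $U^\star\in\F$, and $y^{-1}U^\star\in\F$ for all $y\in U^\star$.
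\end{enumerate}
\end{Lemma}

\begin{proof}
(a) If $A,V\in\F$, then any $c\in V\cap(A/\F)$ has $c^{-1}A\in\F$. Now let $A$ be $\F$-syndetic and $p\in K(T)$. Every $V\in\F$ contains some $c$ with $c^{-1}A\in p$, so $A/p$ meets every member of $\F$. Hence $A/p\in q$ for some $q\in T$, and $A\in qp\in K(T)$.

(b) The first claim is idempotence. For the second, note that $y^{-1}U\in\F$ and $y^{-1}U^\star=(y^{-1}U)^\star$.
\end{proof}

\section{Connections to the nilpotent polynomial Hales-Jewett theorem}\label{sec:nilpotent}

In this section we derive Corollary~\ref{cor:good} from Theorem~\ref{thm:A} and then give the counterexamples. The first lemma is a version of the fact that polynomial mappings into a nilpotent group form a group \cite{Lei02,ZK14}. We include a proof, using the cube groups of Host and Kra \cite{HK05}, because the definitions here are only required to hold a.e.

\begin{Lemma}\label{lem:nilpotent}
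If $\G$ is nilpotent, then every finite set of polynomial mappings is $\F$-polynomial, for every filter $\F$.
\end{Lemma}

\begin{proof}
Let $\G=\G^{(1)}\supset\G^{(2)}\supset\ldots$ be the lower central series, choose $\kappa\geq1$ with $\G^{(\kappa+1)}$ trivial, and let $d$ bound the degrees of the given mappings. Put $s=\kappa d$, $G_0=\G$ and $G_i=\G^{(\lceil i/d\rceil)}$ for $i\geq1$. Then $[G_i,G_j]\subset G_{i+j}$, $G_d=\G$, and $G_{s+1}$ is trivial.

An $m$-cube is a family $(g_\sigma)_{\sigma\subset[m]}$ in $\G$. Let $g^{[\tau]}$ be the cube that equals $g$ at all $\sigma\supset\tau$ and $1$ elsewhere. Let $H^m_j$ be the group generated by the $g^{[\tau]}$ with $g\in G_{j+|\tau|}$. Since $[g^{[\tau]},h^{[\tau']}]=[g,h]^{[\tau\cup\tau']}$, these groups are normal in $H^m_0$ and satisfy $[H^m_i,H^m_j]\subset H^m_{i+j}$. Split an $m$-cube into $u=(g_\sigma)_{1\notin\sigma}$ and $u'=(g_{\sigma\cup\{1\}})_{1\notin\sigma}$. Then
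\begin{equation}\label{eq:split}
(u,u')\in H^m_j\quad\Longleftrightarrow\quad u\in H^{m-1}_j\ \text{ and }\ u^{-1}u'\in H^{m-1}_{j+1},
\end{equation}
because the right side defines a group with the same generators as $H_j^m$.

Say that $R$ has property $(m,j)$ if for all large $\beta_1$, for all large $\beta_2$, \ldots, for all large $\beta_m$, the cube $(R(\bigcup_{l\in\sigma}\beta_l))_{\sigma\subset[m]}$ lies in $H^m_j$. The mappings with this property form a group. For such a cube, $u^{-1}u'$ is the cube of $D_{\beta_1}R$ multiplied by the constant $R(\beta_1)$. So by \eqref{eq:split}, property $(m,j)$ is equivalent to property $(m-1,j)$ together with
\begin{equation}\label{eq:rec}
R(\beta)\in G_{j+1}\text{ and $D_\beta R$ has property $(m-1,j+1)$, for all large $\beta$.}
\end{equation}
Condition \eqref{eq:rec} for $m$ implies the same condition for smaller $m$, and property $(0,j)$ always holds. By induction, \eqref{eq:rec} alone is equivalent to property $(m,j)$.

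For $0\leq j\leq s$ let $\GG_j$ be the group of mappings with property $(s+1-j,j)$. Then $\GG_s$ consists of the a.e.\ trivial mappings, and downward induction using \eqref{eq:rec} gives $\GG_{j+1}\subset\GG_j$. On $\GG=\GG_0$ put $\deg R=s-\max\{j:R\in\GG_j\}$. Conditions (D1) and (D2) are clear, as is (D3) for $R\in\GG_s$. Let $R\in\GG_j$ with $j<s$, let $c\in\G$, and let $\beta$ be empty or large. We have $(\Delta_\beta R)^c=(RD_\beta R)^{c'}$ with $c'=R(\beta)c$. Put $m=s-j$. The $m$-cubes $u$ of $R$ and $v$ of $D_\beta R$ lie, for large arguments, in $H^m_j$ and $H^m_{j+1}$ respectively, and the constant cube $c'$ lies in $H^m_1$. Hence $(uv)^{c'}u^{-1}\in H^m_{j+1}$. This means that $(\Delta_\beta R)^cR^{-1}\in\GG_{j+1}$, and (D3) holds with $C=\G$.

Finally, the cube of an IP mapping $x$ is $\prod_l x(\beta_l)^{[\{l\}]}$, so mappings of degree $1$ lie in $\GG_{d-1}$. By \eqref{eq:rec} and induction, mappings of degree $d'\leq d$ lie in $\GG_{d-d'}\subset\GG$.
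\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:good}]
The last assertion is Lemma~\ref{lem:nilpotent}. Let $\CC$ consist of the systems $\B=\DD P_0^{-1}$, where $\DD\subset\PP$ is finite and $P_0\in\DD$. These systems are $\F$-polynomial and (C1) is clear. Condition (C2) follows from (III) and the identity $(PP_0^{-1})^c=P^c[c,P_0]\,P_0^{-1}$.

For (C3), choose $C$ and $\beta_0$ that satisfy (IV) for all pairs from $\DD$. Suppose that $\beta>\beta_0$ and $\B(\beta)u\subset C$, and put $a=P_0(\beta)^{-1}u$ and $Q=(\Delta_\beta P_0)^a$. Expanding both sides shows that, for $P\in\DD$,
\[
(PP_0^{-1})^u\,Q=(PD_\beta P_0)^u,\qquad
\big(\Delta_\beta(PP_0^{-1})\big)^u\,Q=(PD_\beta P)^{P(\beta)a}.
\]
Both $u$ and $P(\beta)a$ lie in $\B(\beta)u\subset C$, so both right sides lie in $\PP$. For $P=P_0$ they equal $Q$. This gives (C3).

Let $V\in\F$. By (II), for all large $\alpha$ we have $\DD(\alpha)\subset(V/\F)\cup\{1\}$. Hence there is $b$ with $\DD(\alpha)b\subset V$, that is, $\B(\alpha)P_0(\alpha)b\subset V$. So condition (i) of Theorem~\ref{thm:A} holds. Now apply (iii) to $\{1,P_1,\ldots,P_k\}\in\CC$.
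\end{proof}

\begin{Proposition}\label{prop:examples}
The conclusion of Theorem~\ref{thm:JR} can fail, for an idempotent filter $\F$ and a collection $\PP$ of polynomial mappings, in each of the following situations:
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $\G$ is abelian and (I), (II), (III) hold;
\item $\G$ is $2$-step nilpotent and (I), (II), (IV) hold;
\item $\G$ is locally nilpotent and metabelian, $\F=\{\G\}$, and $\PP$ is good.
\end{enumerate}
\end{Proposition}

\begin{proof}
It suffices to find $P_1,\ldots,P_k\in\PP$ and a finite coloring of some $V\in\F$ such that no color class contains a set $\{P_1(\alpha)a,\ldots,P_k(\alpha)a\}$. Indeed, given $p\in K(T)$, some color class $A$ belongs to $p$, and $A/p$ is $\F$-syndetic. If $A/p$ contained such a set, then $A$ would contain a right translate of it.

(a) Let $\G$ be free abelian on $\{e_{m,n}:m,n\in\N\}$, let $P(\alpha)=\sum_{m,n\in\alpha}e_{m,n}$, and let $\PP=\{0,P\}$. Let $V_M$ consist of the sums $P(\alpha_1)+\ldots+P(\alpha_s)$ with $s\geq0$ and pairwise disjoint $\alpha_l\subset(M,\infty)$. These sets generate an idempotent filter, and (I)--(III) hold. An element of $V_0$ determines $s$, and we color it by the parity of $s$. Suppose that $a$ and $a+P(\alpha)$ lie in $V_0$. The coefficients of the $e_{n,n}$ show that $\alpha$ is disjoint from the sets $\alpha_l$ of $a$. So the two elements have different colors.

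(b) Let $Y$ and $Z$ be the groups of finitely supported integer functions on $\N\times[3]$ and on $\{(n,i,m,j):m<n,\ i\neq j\}\subset(\N\times[3])^2$, respectively. Let $\G=Y\times Z$ with
\[
(y,z)(y',z')=(y+y',\,z+z'+B(y,y')),\qquad B(y,y')(n,i,m,j)=y(n,i)\,y'(m,j).
\]
Let $V_M$ consist of those $(y,z)$ such that $y$ is the indicator of a set of pairs $(n,i)$ with $n>M$, having at most one $i$ for each $n$, and $z(n,i,m,j)=0$ unless $y(n,i)=1$. Since $B(y,y')=0$ when $y'$ is supported after $y$, the sets $V_M$ generate an idempotent filter.

The mappings $x_i(\alpha)=(1_{\alpha\times\{i\}},0)$ are IP mappings, and the values of each $x_i$ commute. Let $\PP$ consist of all mappings that agree a.e.\ with $1$ or with some $x_i^c$. If $c=(y,z)$, then $x_i^c(\alpha)=(1_{\alpha\times\{i\}},B(1_{\alpha\times\{i\}},y))$ for large $\alpha$, which gives (II). For $P\in\PP$ and large $\beta$ we have $D_\beta P=1$ a.e., which gives (IV).

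We color $(y,z)\in V_0$ as follows. Say that position $n$ carries the letter $i$ if $y(n,i)=1$. Such a position makes a prediction about every $m<n$. If there is exactly one $j$ with $z(n,i,m,j)\neq0$, it predicts $j$, and otherwise it predicts $i$. Scan the positions that carry letters in decreasing order, keeping one of them as a guide. The first position scanned becomes the guide. A later one replaces the guide if its letter is not the one that the guide predicts for it. The color is the letter of the final guide, or $0$ if $y=0$.

Suppose that $g_i=x_i(\alpha)a\in V_0$ for $i=1,2,3$, and write $a=(y,z)$. The definition of $V_0$ forces $y(n,\cdot)=0$ for $n\in\alpha$. It also forces $z(n,l,\cdot,\cdot)=0$ for $n\in\alpha$ and every $l$, as one sees from $g_i$ with $i\neq l$. Therefore, in $g_i$, the position $n=\max\alpha$ carries the letter $i$ and correctly predicts every letter at a smaller position. The positions after $n$ have the same letters and predictions in $g_1,g_2,g_3$, so the three scans agree until they reach $n$. For at least two values of $i$ the position $n$ then becomes the guide, and it is never replaced. For these $i$ the color of $g_i$ is $i$. So $\{g_1,g_2,g_3\}$ is not monochromatic.

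(c) Let $Y$ be the group of finite subsets of $\N$ under symmetric difference. Let $B_n$ be the $\mathbb{F}_2$-vector space with basis $\{e_{n,w}:w\subset[n-1]\}$, and let $v\in Y$ act by $e_{n,w}\mapsto e_{n,w\triangle(v\cap[n-1])}$. Put $B=\bigoplus_nB_n$ and $\G=B\rtimes Y$. This is a metabelian, locally finite $2$-group, so it is locally nilpotent.

Let $y(\alpha)=\alpha\in Y$, and let $\mathcal{Z}$ be the group of mappings $\zeta(\alpha)=\sum_{n\in\alpha}b_n$ with $b_n\in B_n$. Since $y(\beta)$ commutes with $B_n$ for $n\leq\min\beta$, both $\zeta$ and $y\zeta$ are IP mappings. Let $\PP$ consist of all mappings that agree a.e.\ with one of these. Every $c\in\G$ commutes with $y(\alpha)$ for large $\alpha$, so $P^c\in P\mathcal{Z}$ a.e.\ for $P\in\PP$. Hence $[c,P]=(P^c)^{-1}P$ agrees a.e.\ with a member of $\mathcal{Z}$. For large $\beta$ so does $D_\beta P$, which equals $P^{-1}P^{P(\beta)^{-1}}$ a.e. Thus $\PP$ is good for $\F=\{\G\}$.

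Take $\zeta(\alpha)=\sum_{n\in\alpha}e_{n,\emptyset}$ and $x=y\zeta$. Then $x(\alpha)y(\alpha)^{-1}=\sum_{n\in\alpha}e_{n,\alpha\cap[n-1]}$, and exactly one term has second index $\emptyset$. Color $bv$, where $b\in B$ and $v\in Y$, by the sum of the coefficients of the $e_{n,\emptyset}$ in $b$. Then $x(\alpha)a$ and $y(\alpha)a$ always have different colors.
\end{proof}

\section{Extending the polynomial Hales-Jewett theorem to compact families}\label{sec:compact}

We first reduce rules to groups. For a finite set $I$ let $F(I)$ be the free group on the symbols $x_{i,\sigma}$, where $i\in[k]$ and $\emptyset\neq\sigma\subset I$. Put $x_{i,\emptyset}=1$.

\begin{Lemma}\label{lem:lift}
Given a $k$-rule on $\Sf$ and $\gamma\in\Sf$, there is a map $\phi_\gamma\colon F(\gamma)\to Q_\gamma$ such that $(\phi_\gamma(x_{i,\sigma}g))_{i\in[k]}\in R_{\gamma,\sigma}$ whenever $\sigma\subsetneq\gamma$ and $g\in F(\gamma)$, and also for $(\sigma,g)=(\gamma,1)$.
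\end{Lemma}

\begin{proof}
The case $\sigma=\emptyset$ is automatic. Form a bipartite graph by joining each of the other pairs $(\sigma,g)$ in the statement to the elements $x_{1,\sigma}g,\ldots,x_{k,\sigma}g$. Along a path $g_0,(\sigma_1,h_1),g_1,\ldots,g_m$ without backtracking we have $g_t=x_{i_t,\sigma_t}x_{j_t,\sigma_t}^{-1}g_{t-1}$ with $i_t\neq j_t$. Cancellation between two consecutive factors would force $(\sigma_t,h_t)=(\sigma_{t+1},h_{t+1})$. Hence $g_m\neq g_0$, and the graph is a forest.

Root the component of $(\gamma,1)$ at that pair, and assign a tuple from $R_{\gamma,\gamma}$ to its neighbors. Root every other component at a group element, and give that element any value. Now work outward. At each further pair exactly one neighbor already has a value, and surjectivity of the projections supplies values for the others.
\end{proof}

Let $\Sf$ be compact and hereditary, and let $(G_\gamma)_{\gamma\in\Sf}$ be arbitrary groups. For finite $\tau\subset\N$ put
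\[
N_\tau=\Big\{g\in\prod_{\gamma\in\Sf}G_\gamma:\ g_\gamma=1\text{ whenever }\gamma\cap\tau=\emptyset\Big\},\qquad
V_M=\bigcup_{\tau\subset(M,\infty)}N_\tau,\qquad\G=V_0.
\]
The $N_\tau$ and $V_M$ are normal subgroups of $\G$, so the $V_M$ generate an idempotent filter $\F$. Call a mapping $R$ \textbf{local} if $R(\alpha)_\gamma$ depends only on $\alpha\cap\gamma$ and equals $1$ when $\alpha\cap\gamma=\emptyset$. The local mappings form a group $\GG$ that is invariant under conjugation by constants and under every $\Delta_\beta$. Hence the family of all systems in $\GG$ is closed.

\begin{Lemma}\label{lem:rank}
The group $\GG$ has a degree function for $\F$.
\end{Lemma}

\begin{proof}
By compactness, $\Sf\cup\{\emptyset\}$ contains no infinite increasing chain. So it has an ordinal-valued function $\rk\geq1$ with $\rk(\tau')<\rk(\tau)$ whenever $\tau\subsetneq\tau'$. Say that a finite set $\EE\subset\Sf\cup\{\emptyset\}$ carries $R$ if, for all large $\alpha$, we have $R(\alpha)_\gamma=1$ for every $\gamma$ that contains no member of $\EE$. The set $\{\emptyset\}$ carries every $R$. Put
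\[
\deg R=\min\Big\{\max_{\tau\in\EE}\rk(\tau):\EE\text{ carries }R\Big\},
\]
where the empty maximum is $0$. Then (D1) is clear, and (D2) follows by taking unions of carriers.

For (D3), let $\EE\neq\emptyset$ attain the minimum. Choose $M$ so that all members of $\EE$ lie in $[M]$ and the carrying property holds for all $\alpha\subset(M,\infty)$. Let $c\in N_\nu$, and let $\nu$ and $\beta$ be finite subsets of $(M,\infty)$. For $\alpha\subset(M,\infty)$, the element $((\Delta_\beta R)^cR^{-1})(\alpha)$ is trivial at every $\gamma$ that contains no member of $\EE$. It is also trivial at every $\gamma$ disjoint from $\nu\cup\beta$. So $(\Delta_\beta R)^cR^{-1}$ is carried by those sets $\tau\cup\{m\}$, with $\tau\in\EE$ and $m\in\nu\cup\beta$, that belong to $\Sf$. All of them have rank less than $\deg R$. Thus (D3) holds with $C=V_M$.
\end{proof}

Since $\B(\alpha)\subset N_\alpha$ for every system $\B\subset\GG$, Theorem~\ref{thm:A} applies. We need one more piece of information about the base point $a$. It comes from the proof of Theorem~\ref{thm:A} and is verified at the end of Section~\ref{sec:proof}.

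\begin{Proposition}\label{prop:anchored}
Let $P_1,\ldots,P_k$ be local mappings and let $\RR$ be an IP-ring. For every finite coloring of $\G$ there are $\alpha\in\RR$ and $a\in\G$ such that $\{P_1(\alpha)a,\ldots,P_k(\alpha)a\}$ is monochromatic and $a_\gamma=1$ for all $\gamma\in\Sf$ with $\gamma\subset\alpha$.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Assume (i). Take $G_\gamma=F(\gamma)$ and $P_i(\alpha)_\gamma=x_{i,\alpha\cap\gamma}$, and pull the coloring back along $\phi(g)=(\phi_\gamma(g_\gamma))_\gamma$. Apply Proposition~\ref{prop:anchored} to the IP-ring of non-empty finite subsets of $X$. By Lemma~\ref{lem:lift}, the points $\phi(P_i(\alpha)a)$ form a line with wildcard set $\alpha$. This proves (ii), and (ii) trivially implies (iii).

Suppose that $\Sf$ contains all non-empty finite subsets of an infinite set $X$. Identify $[2]$ with $\mathbb{F}_2$. Color $\mathbb{F}_2^{\Sf}$ by a linear functional that equals the sum of the coordinates on finitely supported vectors. The two points of a classical line with wildcard set $\alpha\subset X$ differ in exactly $2^{|\alpha|}-1$ coordinates, so they have different colors. Hence (iii) fails.
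\end{proof}

\section{Primitive recursive bounds}\label{sec:bounds}

This section does not use Theorem~\ref{thm:A}. For $\tau\subset I$ let $\pi_\tau$ be the endomorphism $x_{i,\sigma}\mapsto x_{i,\sigma\cap\tau}$ of $F(I)$. It does not increase the word length $|w|$, and $\pi_\tau\pi_{\tau'}=\pi_{\tau\cap\tau'}$. In subscripts we write $n$ for $\{n\}$. A coloring $\chi$ of $F(I)$ is \textbf{$d$-local} if $\chi(w)=\chi(w')$ whenever $\pi_\tau w=\pi_\tau w'$ for all $\tau$ with $|\tau|\leq d$.

\begin{Proposition}\label{prop:words}
For each $d\geq0$ there is a primitive recursive function $f_d(k,r)$ with the following property. If $|I|\geq f_d(k,r)$ and $\chi$ is a $d$-local $r$-coloring of $F(I)$, then there are a non-empty $\alpha\subset I$ and $a\in F(I)$ such that $\pi_\alpha a=1$, $|a|\leq f_d(k,r)$, and $\{x_{1,\alpha}a,\ldots,x_{k,\alpha}a\}$ is monochromatic.
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
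(a) Color $w\in F([N])$ by the color of $(\phi_\gamma(\pi_\gamma w))_\gamma$. This coloring is $d$-local. If $\pi_\alpha a=1$, then $\pi_\gamma a=1$ for all $\gamma\subset\alpha$. So by Lemma~\ref{lem:lift} the images of the words $x_{i,\alpha}a$ form a line.

(b) We may assume that $\G$ is generated by the $g_{i,t}$. Let $\tilde F$ be the free group on symbols $\tilde g_{i,t}$. Define $\theta\colon F([N])\to\tilde F$ by $x_{i,\sigma}\mapsto\prod_{t\in\sigma^d}\tilde g_{i,t}$. Then $\theta\pi_\tau=\tilde\pi_\tau\theta$, where $\tilde\pi_\tau$ deletes the generators with $t\notin\tau^d$.

By Magnus's theorem \cite[Chapter 5]{MKS}, an element of $\tilde F$ lies in the term $\tilde F^{(\kappa+1)}$ of the lower central series if and only if its expansion under $\tilde g_{i,t}\mapsto1+X_{i,t}$ has no monomial of degree between $1$ and $\kappa$. Any such monomial survives some $\tilde\pi_\tau$ with $|\tau|\leq\kappa d$. Hence, if $\pi_\tau w=\pi_\tau w'$ for all $|\tau|\leq\kappa d$, then $\theta(w'w^{-1})\in\tilde F^{(\kappa+1)}$, and $w,w'$ have the same image in $\G$. The induced coloring of $F([N])$ is therefore $\kappa d$-local, and Proposition~\ref{prop:words} applies. The condition $\pi_\alpha a=1$ gives $\theta(a)\in\ker\tilde\pi_\alpha$, which is the assertion about the normal closure.
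\end{proof}

To prove Proposition~\ref{prop:words} we make the coloring depend only on the projections $\pi_nw$. Call $\chi$ \textbf{$(i,n,\ell)$-insensitive} if $\chi(w)=\chi(w')$ whenever
\[
|w|,|w'|\leq\ell,\qquad\pi_{I\setminus\{n\}}w=\pi_{I\setminus\{n\}}w',\qquad\pi_nw=\pi_nw'=x_{i,n}.
\]

\begin{Lemma}\label{lem:interpolate}
Let $\delta\subset I$, let $|w|,|w'|\leq\ell$, and let $\pi_{I\setminus\delta}w=\pi_{I\setminus\delta}w'$. Suppose that for each $n\in\delta$ there is $i$ such that $\pi_nw=\pi_nw'=x_{i,n}$ and $\chi$ is $(i,n,3\ell)$-insensitive. Then $\chi(w)=\chi(w')$.
\end{Lemma}

\begin{proof}
Let $\delta=\{n_1,\ldots,n_m\}$, $\tau_t=(I\setminus\delta)\cup\{n_1,\ldots,n_t\}$ and $w_t=\pi_{\tau_t}(w'w^{-1})\,w$. Then $w_0=w$, $w_m=w'$ and $|w_t|\leq3\ell$. The words $w_{t-1}$ and $w_t$ have the same image under $\pi_{I\setminus\{n_t\}}$, and $\pi_{n_t}$ maps both to $\pi_{n_t}w$. So they have the same color.
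\end{proof}

A \textbf{reduction} from $I$ to $J$ consists of disjoint non-empty sets $\alpha_j\subset I$ for $j\in J$ and a word $b\in F(I)$ with $\pi_{\alpha_J}b=1$. Here $\alpha_\sigma=\bigcup_{j\in\sigma}\alpha_j$. Its \textbf{cost} is $|b|$. Let $\varphi\colon F(J)\to F(I)$ be the homomorphism $x_{i,\sigma}\mapsto x_{i,\alpha_\sigma}$. The \textbf{induced coloring} of $F(J)$ is $\chi'(w)=\chi(\varphi(w)b)$. Reductions can be composed, and the cost of a composition is at most the sum of the costs.

\begin{Lemma}\label{lem:inherit}
Consider a reduction of cost at most $B$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $\chi$ is $d$-local, then so is $\chi'$.
\item If $\pi_\sigma a=1$, then $\varphi(x_{i,\sigma}a)b=x_{i,\alpha_\sigma}a'$, where $a'=\varphi(a)b$ satisfies $\pi_{\alpha_\sigma}a'=1$ and $|a'|\leq|a|+B$.
\item If $\chi$ is $(i,n,3(\ell+B))$-insensitive for all $n\in\alpha_j$, then $\chi'$ is $(i,j,\ell)$-insensitive.
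\end{enumerate}
\end{Lemma}

\begin{proof}
For $\tau\subset I$ we have $\pi_\tau\varphi=\pi_\tau\varphi\pi_{\bar\tau}$, where $\bar\tau=\{j:\alpha_j\cap\tau\neq\emptyset\}$. Since $|\bar\tau|\leq|\tau|$, this gives (a). Part (b) follows from $\pi_{\alpha_\sigma}\varphi=\varphi\pi_\sigma$. For (c), let $w,w'$ be as in the definition of $(i,j,\ell)$-insensitivity. Then $\varphi(w)b$ and $\varphi(w')b$ have the same image under $\pi_{I\setminus\alpha_j}$, and for $n\in\alpha_j$ both are mapped to $x_{i,n}$ by $\pi_n$. Apply Lemma~\ref{lem:interpolate} with $\delta=\alpha_j$.
\end{proof}

\begin{Lemma}\label{lem:onestep}
Assume Proposition~\ref{prop:words} for $d-1$. There is a primitive recursive function $g=g(k,r,\ell,m)$ with the following property. Let $i\in[k]$, and let $J$ and $I$ be disjoint sets with $|J|\leq m$ and $|I|=g$. For every $d$-local $r$-coloring $\chi$ of $F(J\cup I)$ there is a reduction to $J\cup\{*\}$ of cost at most $g$, with $\alpha_j=\{j\}$ for $j\in J$, whose induced coloring is $(i,*,\ell)$-insensitive.
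\end{Lemma}

\begin{proof}
The group $F(J\cup\{*\})$ has at most $k'=(2^{m+2}k+1)^\ell$ words of length at most $\ell$. Put $n'=f_{d-1}(k',r^{k'})$ and $g=(2\ell+1)n'+2$. Let $w_1,\ldots,w_{k'}$ list, with repetitions, the words $w$ with $|w|\leq\ell$ and $\pi_*w=x_{i,*}$. Put
\[
v_t=\pi_J(w_t)^{-1}\,w_t\,x_{i,*}^{-1},\qquad\text{so that}\qquad|v_t|\leq2\ell+1,\quad\pi_Jv_t=\pi_*v_t=1.
\]
For $\sigma\subset I$ let $\varphi_\sigma\colon F(J\cup\{*\})\to F(J\cup I)$ substitute $\sigma$ for $*$. Let $F'(I)$ be defined like $F(I)$, but with $k'$ letters $x'_{t,\sigma}$. Define a homomorphism $\psi\colon F'(I)\to F(J\cup I)$ by $x'_{t,\sigma}\mapsto\varphi_\sigma(v_t)$. Since $\pi_Jv_t=1$, we have $\pi_{J\cup\tau}\psi=\psi\pi_\tau$ for $\tau\subset I$. Since $\pi_*v_t=1$, the homomorphism $\pi_I\psi$ is trivial. Color $F'(I)$ by
\[
\chi^\sharp(u)=\big(\chi(w\,\psi(u)\,x_{i,I})\big)_{w\in F(J),\,|w|\leq\ell}.
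\]
This uses at most $r^{k'}$ colors.

We claim that $\chi^\sharp$ is $(d-1)$-local. Let $\tau\subset J\cup I$ with $|\tau|\leq d$. If $\tau\subset I$, then $\pi_\tau\psi(u)=1$. Otherwise $|\tau\cap I|\leq d-1$ and $\pi_\tau\psi(u)=\pi_\tau\psi(\pi_{\tau\cap I}u)$. The claim now follows from the $d$-locality of $\chi$.

Hence there are a non-empty $\alpha\subset I$ and $a\in F'(I)$ such that $\pi_\alpha a=1$, $|a|\leq n'$, and $\chi^\sharp(x'_{t,\alpha}a)$ is independent of $t$. Put $\alpha_*=\alpha$ and $b=x_{i,\alpha}^{-1}\psi(a)x_{i,I}$. Then $|b|\leq g$ and $\pi_{J\cup\alpha}b=x_{i,\alpha}^{-1}\psi(\pi_\alpha a)x_{i,\alpha}=1$, so this is a reduction. Moreover,
\[
\varphi_\alpha(w_t)\,b=\pi_J(w_t)\,\psi(x'_{t,\alpha}a)\,x_{i,I}.
\]
The color of this word depends only on $\pi_Jw_t$, which is the required insensitivity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:words}]
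A $0$-local coloring is constant, so we may take $f_0=1$. Assume the result for $d-1$.

We first treat one letter $i$ at $L$ positions. Given $\ell$ and $L$, define
\[
\ell_1=\ell,\quad m_1=L,\quad g_t=g(k,r,\ell_t,m_t),\quad\ell_{t+1}=3(\ell_t+g_t),\quad m_{t+1}=m_t+g_t,
\]
and put $h(k,r,\ell,L)=m_{L+1}$. A set with at least this many elements contains disjoint sets $I_1,\ldots,I_L$ with $|I_t|=g_t$. Discard the other elements. For $t=L,L-1,\ldots,1$, use Lemma~\ref{lem:onestep} to replace $I_t$ by a single position $*_t$, taking $J=I_1\cup\ldots\cup I_{t-1}\cup\{*_{t+1},\ldots,*_L\}$. Note that $|J|\leq m_t$. By Lemma~\ref{lem:inherit}, after the step with index $t$ the coloring is $d$-local and $(i,*_u,\ell_t)$-insensitive for all $u\geq t$. We obtain a reduction to $[L]$, of cost at most $h(k,r,\ell,L)$, whose induced coloring is $(i,n,\ell)$-insensitive for all $n\in[L]$.

We now treat all letters. By \cite{Sh88} there is a primitive recursive $L_0=L_0(k,r)$ such that every $r$-coloring of $[k]^{L_0}$ has a monochromatic combinatorial line. Define
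\[
\lambda_0=3L_0,\qquad L_{t+1}=h(k,r,\lambda_t,L_t),\qquad\lambda_{t+1}=3(\lambda_t+L_{t+1}),
\]
and let $f_d(k,r)=L_0+\ldots+L_k$. This function is primitive recursive. Starting from a subset of $I$ of size $L_k$, for $t=k,\ldots,1$ reduce from $[L_t]$ to $[L_{t-1}]$ as above, with the letter $t$ and length $\lambda_{t-1}$. By Lemma~\ref{lem:inherit}(c), the final coloring $\chi'$ of $F([L_0])$ is $(i,n,3L_0)$-insensitive for all $i$ and $n$.

Color $u\in[k]^{L_0}$ by $\chi'(x_{u(1),1}\cdots x_{u(L_0),L_0})$, and take a monochromatic combinatorial line $u_1,\ldots,u_k$ with wildcard set $\alpha$. Put $a=\prod_{n\notin\alpha}x_{u_1(n),n}$, so that $\pi_\alpha a=1$. The words $x_{i,\alpha}a$ and $\prod_nx_{u_i(n),n}$ have length at most $L_0$ and the same image $x_{u_i(n),n}$ under each $\pi_n$. By Lemma~\ref{lem:interpolate} with $\delta=[L_0]$ they have the same color. So the words $x_{i,\alpha}a$ are monochromatic for $\chi'$, and Lemma~\ref{lem:inherit}(b) transfers them to $F(I)$.
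\end{proof}

\section{Proof of Theorem~\ref{thm:A}}\label{sec:proof}

Let $\GG$ be a group of mappings with a degree function. By (D2), $\rho(P,Q)=\deg(PQ^{-1})$ is symmetric, invariant under right multiplication, and satisfies the ultrametric inequality. Say that $P'$ is \textbf{close to} $P$ if $\rho(P',P)<\deg P$. In that case $\deg P'=\deg P>0$, and hence closeness is transitive.

For a finite set $\A\subset\GG$, a mapping $P_0\in\GG$ and an ordinal $\lambda>0$, let $n_\lambda(\A,P_0)$ be the number of classes into which the relation $\rho(P,Q)<\lambda$ divides $\{P\in\A:\rho(P,P_0)=\lambda\}$. Put
\[
w(\A,P_0)=\sum_\lambda\omega^\lambda\, n_\lambda(\A,P_0),\qquad w(\A)=\min_{P_0\in\A}w(\A,P_0),
\]
where the finite sum is taken in decreasing order of $\lambda$. We call the ordinal $w(\A)$ the \textbf{weight} of the non-empty set $\A$. It is invariant under right multiplication.

\begin{Lemma}\label{lem:weight}
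If $\A'\subset\GG$ is finite and non-empty, and each of its members is close to a member of $\A$, then $w(\A')<w(\A,1)$.
\end{Lemma}

\begin{proof}
By the definition of closeness, $n_\lambda(\A',1)\leq n_\lambda(\A,1)$ for all $\lambda$. Let $P_1\in\A'$ have the least degree $\mu$, so that $\mu>0$. For $\lambda>\mu$ we have $\rho(P,P_1)=\lambda$ if and only if $\deg P=\lambda$, and hence $n_\lambda(\A',P_1)=n_\lambda(\A',1)$. The members $P\in\A'$ with $\rho(P,P_1)=\mu$ are those of degree $\mu$ outside the class of $P_1$. So $n_\mu(\A',P_1)=n_\mu(\A',1)-1$, and $w(\A',P_1)<w(\A,1)$.
\end{proof}

The induction is carried out on the following stronger statement.

\begin{Proposition}\label{prop:main}
Let $\CC$ be a closed family of systems in $\GG$, each of which occurs along $\RR$ in every member of $\F$. Let $\A\subset\B\in\CC$, $A\in p\in K(T)$, $V\in\F$ and $\beta_0\in\FS$. Then there are $\beta\in\RR$ and $a\in\G$ such that
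\[
\beta>\beta_0,\qquad\A(\beta)a\subset A,\qquad\B(\beta)a\subset V.
\]
\end{Proposition}

\begin{proof}
For $\A=\emptyset$ this is the hypothesis. For non-empty $\A$ we use induction on $w(\A)$, for all the other data at once. Choose $P_0\in\A$ with $w(\A)=w(\A,P_0)$. By (C1) we may replace $\A$ and $\B$ by $\A P_0^{-1}$ and $\B P_0^{-1}$, so assume that $P_0=1$. Let $\A^+$ be the set of members of $\A$ of positive degree. Enlarge $\beta_0$ so that the other members of $\A$ equal $1$ at every $\beta>\beta_0$.

\medskip\noindent\emph{The coloring.}
By Theorem~\ref{thm:SZZ} there is a finite non-empty set $E$ with $E^{-1}(A/p)\in\F$, and we may take it inside any given member of $\F$. We take it inside $(V/\F)/\F$, inside the set $C$ given by Definition~\ref{def:closed} for $\B$, and inside the sets $C$ given by (D3) for the members of $\A^+$. Put
\[
\B_0=\bigcup_{c\in E}\B^c,\qquad\A_0=\bigcup_{c\in E}(\A^+)^c,\qquad
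U=E^{-1}(A/p)\cap\bigcap_{c\in E}c^{-1}(V/\F).
\]
Then $\B_0\in\CC$, each member of $\A_0$ is close to a member of $\A^+$, and $U\in\F$. Color $\G$ by
\[
\chi(y)=\{c\in E:cy\in A/p\}.
\]
This color is non-empty for $y\in U$. Choose $e\in K(T)$ with $ep=p$. We have
\begin{equation}\label{eq:e}
\{z:\chi(yz)=\chi(y)\}\in e\qquad\text{for every }y\in\G.
\end{equation}
Indeed, the set $\{z:c\in\chi(yz)\}=((cy)^{-1}A)/p$ belongs to $e$ if and only if $(cy)^{-1}A\in ep=p$, that is, if and only if $c\in\chi(y)$.

\medskip\noindent\emph{Color focusing.}
We construct $\beta_0<\alpha_1<\alpha_2<\ldots$ with $\alpha_s\in\RR$, and elements $f_0=1,f_1,f_2,\ldots$ of $\G$. Write $\alpha_\sigma=\bigcup_{l\in\sigma}\alpha_l$, and put
\[
\B_s=\bigcup_{\sigma\subset[s]}(\Delta_{\alpha_\sigma}\B_0)^{f_s},\qquad
\A_s=\bigcup_{\sigma\subset[s]}(\Delta_{\alpha_\sigma}\A_0)^{f_s},\qquad
Y_s=\bigcup_{\sigma\subset[s]}\B_0(\alpha_\sigma)f_s.
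\]
We maintain three conditions, which hold for $s=0$:
\begin{enumerate}[label=(\arabic*)]
\item $\B_s\in\CC$, and each member of $\A_s$ is close to a member of $\A^+$;
\item $Y_s\subset U^\star$ if $s\geq1$;
\item $\chi(P(\alpha_{j+1}\cup\ldots\cup\alpha_s)f_s)=\chi(f_j)$ for all $P\in\A_0$ and $0\leq j\leq s$.
\end{enumerate}

Suppose that stage $s$ has been reached. Let $V'$ be the intersection of the sets $y^{-1}U^\star$ for $y\in Y_s$, the set $C$ given by Definition~\ref{def:closed} for $\B_s$, and the sets $C$ given by (D3) for the members of $\A_s$. Then $V'\in\F$, by (2) and Lemma~\ref{lem:basic}(b) (note that $Y_0=\{1\}$). Let
\[
A'=\{z:\chi(yz)=\chi(y)\text{ for all }y\in Y_s\},
\]
which belongs to $e$ by \eqref{eq:e}. By (1) and Lemma~\ref{lem:weight}, the set $\A_s$ is empty or has smaller weight than $\A$. So the induction hypothesis, applied with $e$ in place of $p$, gives $\alpha_{s+1}\in\RR$ and $h\in\G$ with
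\[
\A_s(\alpha_{s+1})h\subset A',\qquad\B_s(\alpha_{s+1})h\subset V'.
\]
We take $\alpha_{s+1}$ beyond $\beta_0$, beyond $\alpha_1,\ldots,\alpha_s$, and beyond the thresholds that accompany the sets $C$ just used. Since $1\in\B_s$, we have $h\in V'$. Put $f_{s+1}=f_sh$.

From $\Delta_\alpha\Delta_\beta=\Delta_{\beta\cup\alpha}$ we get
\[
\B_{s+1}=(\B_s\cup\Delta_{\alpha_{s+1}}\B_s)^h,\qquad\A_{s+1}=(\A_s\cup\Delta_{\alpha_{s+1}}\A_s)^h.
\]
So (1) persists, by (C3), (D3) and the transitivity of closeness. Next, for any mapping $P$ and any $\sigma\subset[s]$,
\begin{equation}\label{eq:step}
P(\alpha_\sigma\cup\alpha_{s+1})f_{s+1}=P(\alpha_\sigma)f_s\cdot(\Delta_{\alpha_\sigma}P)^{f_s}(\alpha_{s+1})\,h.
\end{equation}
Hence $Y_{s+1}\subset Y_s\B_s(\alpha_{s+1})h\subset Y_sV'\subset U^\star$, which is (2). If $P\in\A_0$, then the right side of \eqref{eq:step} is an element of $Y_s$ multiplied by an element of $A'$. It therefore has the same color as $P(\alpha_\sigma)f_s$. This gives (3) for $j\leq s$, and the case $j=s+1$ is trivial.

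\medskip\noindent\emph{Conclusion.}
There are $1\leq j<s$ with $\chi(f_j)=\chi(f_s)$. Since $f_s\in Y_s\subset U$, we can pick $c\in\chi(f_s)$. Let $\beta=\alpha_{j+1}\cup\ldots\cup\alpha_s\in\RR$. For every $P\in\B$,
\[
P(\beta)cf_s=c\,P^c(\beta)f_s\in cU\subset V/\F\subset V/p.
\]
If $P\in\A^+$, then $c\in\chi(P^c(\beta)f_s)$ by (3), so $P(\beta)cf_s\in A/p$. The same holds for $P\in\A\setminus\A^+$, because then $P(\beta)=1$. Consequently the set of all $b$ with
\[
\A(\beta)cf_sb\subset A\qquad\text{and}\qquad\B(\beta)cf_sb\subset V
\]
belongs to $p$. Take any such $b$ and put $a=cf_sb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Lemma~\ref{lem:basic}(a) gives (iii)$\Rightarrow$(ii)$\Rightarrow$(i). Assume (i), let $\B\in\CC$, and choose a group $\GG\supset\B$ with a degree function. By (D3), the systems in $\CC$ that are contained in $\GG$ again form a closed family. Proposition~\ref{prop:main} with $\A=\B$ gives (iii).
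\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anchored}]
We use the setting of Section~\ref{sec:compact}, with $\CC$ the family of all systems of local mappings. We show that, for any local mapping $Z$ and any $M\geq0$, the pair $(\beta,a)$ in Proposition~\ref{prop:main} can be chosen so that also
\begin{equation}\label{eq:anchor}
Z(\beta)a\in N_\tau\qquad\text{for some finite }\tau\subset(M,\infty)\setminus\beta.
\end{equation}
This suffices. Take $Z=1$, take $\A=\B=\{1,P_1,\ldots,P_k\}$, and let $A$ be a color class that belongs to some $p\in K(T)$. If $a\in N_\tau$ and $\tau\cap\beta=\emptyset$, then $a_\gamma=1$ for all $\gamma\subset\beta$.

We add \eqref{eq:anchor} to the statement proved by induction. If $\A=\emptyset$, choose $\beta$ so large that $N_\beta\subset V$, and put $a=Z(\beta)^{-1}$. When $\A$ and $\B$ are multiplied by $P_0^{-1}$, multiply $Z$ by $P_0^{-1}$ too. Choose $E\subset V_M$, so that $E\subset N_{\tau_0}$ for some finite $\tau_0\subset(M,\infty)$.

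At stage $s$, let $M_s$ be the largest element of $\{M\}\cup\tau_0\cup\ldots\cup\tau_s\cup\alpha_{[s]}$. Apply the induction hypothesis with the local mapping $(\Delta_{\alpha_{[s]}}Z)^{f_s}$ and the number $M_s$, and require $\alpha_{s+1}\subset(M_s,\infty)$. This gives a finite set $\tau_{s+1}\subset(M_s,\infty)\setminus\alpha_{s+1}$ with
\[
(\Delta_{\alpha_{[s]}}Z)^{f_s}(\alpha_{s+1})\,h\in N_{\tau_{s+1}}.
\]
All the sets $\tau_l$ are disjoint from all the sets $\alpha_{l'}$. By \eqref{eq:step} and induction on $s$,
\[
Z(\alpha_{[s]})f_s\in N_{\tau_1\cup\ldots\cup\tau_s}.
\]

In the concluding step choose $b\in V_{M_s}$, which is possible because $V_{M_s}\in p$. Then $b\in N_{\tau'}$ for some finite $\tau'\subset(M_s,\infty)$. The set $\tau=\tau_0\cup\ldots\cup\tau_s\cup\tau'\cup\alpha_{[j]}$ lies in $(M,\infty)\setminus\beta$. Modulo the normal subgroup $N_\tau$ we have $c\equiv b\equiv1$, and $Z(\beta)\equiv Z(\alpha_{[s]})$ because $Z$ is local. Hence $Z(\beta)cf_sb\equiv Z(\alpha_{[s]})f_s\equiv1$, which is \eqref{eq:anchor}.
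\end{proof}

\end{document}
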